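\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\VV}{\mathrm{V}}

\begin{document}

\title[Weak compactness and layering]{A short proof of the characterization of weak compactness by layered posets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
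Cox and L\"ucke proved that an uncountable regular cardinal $\kappa$ is weakly compact exactly when every partial order with the $\kappa$-chain condition has stationarily many regular suborders of size less than $\kappa$. We give a short proof of this theorem. Its main step attaches a single partial order to a colouring $c:[\kappa]^2\to 2$. This partial order is never $\kappa$-stationarily layered, and any antichain of size $\kappa$ in it yields a homogeneous set for $c$. The separate proofs of inaccessibility and of the tree property in the original argument thereby become unnecessary.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}

Throughout this paper, $\kappa$ is an uncountable regular cardinal. Recall that $\kappa$ is \emph{weakly compact} if every colouring $\map{c}{[\kappa]^2}{2}$ has a homogeneous set of size $\kappa$. At such a cardinal, the product of two partial orders with the $\kappa$-chain condition again has the $\kappa$-chain condition. Todor\v{c}evi\'c asked whether the converse holds for $\kappa>\aleph_1$ (see \cite[Question 8.4.27]{Todorcevic}), and Rinot showed in \cite{Rinot} that, for these $\kappa$, productivity of the chain condition implies weak compactness in $\mathrm{L}$. This question led Cox and L\"ucke to compare the $\kappa$-chain condition with the following stronger property.

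\begin{definition}[Cox, \cite{Cox}]
A partial order $\PPP$ is \emph{$\kappa$-stationarily layered} if every club in $\PP_\kappa(\PPP)$ has an element that is a regular suborder of $\PPP$.
\end{definition}

Our aim is to give a simpler proof of their main result.

\begin{theorem}[Cox--L\"ucke, {\cite[Theorem 1.8]{CL}}]\label{theorem:Main}
For an uncountable regular cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
 \item $\kappa$ is weakly compact.
 \item All partial orders of size at most $\kappa$ with the $\kappa$-chain condition are $\kappa$-stationarily layered.
 \item All partial orders with the $\kappa$-chain condition are $\kappa$-stationarily layered.
\end{enumerate}
\end{theorem}

Layering and its relation to large cardinals were studied further in \cite{Cody}, \cite{LHL} and \cite{Luecke}, but the only proof of Theorem \ref{theorem:Main} known to us is the original one. It derives (1) from (2) in three steps. A partial order in the style of almost disjoint coding shows that $\kappa$ is inaccessible. A second partial order, which specializes a $\kappa$-Aronszajn tree with finite conditions, shows that $\kappa$ has the tree property. The theorem of Erd\H{o}s and Tarski \cite{ET} then gives weak compactness. Both partial orders are analysed through a reformulation of layering in terms of elementary submodels.

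We will instead pass directly from a colouring to a homogeneous set, using one partial order of the following kind.

\begin{definition}
A \emph{binary tree} is a non-empty set $\TTT\subseteq{}^{{<}\kappa}2$ that is closed under initial segments. A \emph{cofinal branch} through $\TTT$ is a function $\map{f}{\kappa}{2}$ with $f\restriction\gamma\in\TTT$ for all $\gamma<\kappa$. We write $\AAA(\TTT)$ for the set of all finite sets of pairwise $\subseteq$-incomparable nodes of $\TTT$, ordered by reverse inclusion.
\end{definition}

\begin{theorem}\label{theorem:Trees}
Let $\TTT$ be a binary tree of cardinality $\kappa$.
\begin{enumerate}[(i)]
 \item $\AAA(\TTT)$ is not $\kappa$-stationarily layered.
 \item If $\AAA(\TTT)$ fails the $\kappa$-chain condition, then $\TTT$ has a cofinal branch.
\end{enumerate}
\end{theorem}

The point is that this theorem assumes nothing about the height of $\TTT$, the sizes of its levels, or cardinal arithmetic. It therefore applies to the tree of fibers of an arbitrary colouring, without our knowing in advance that $\kappa$ is inaccessible. The reason for (i) is simple: if a subtree is closed under immediate successors, then a shortest node outside it has limit length, and so it can be approximated from inside.

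The ingredients have earlier sources. The partial order $\AAA(\TTT)$ is classical, and part (ii) is a form of the chain condition lemma of Baumgartner, Malitz and Reinhardt \cite{BMR}. We include its standard ultrafilter proof (compare \cite[Theorem 8.2]{Baumgartner}). The density argument for (i) adapts the ones in the proofs of \cite[Theorem 1.10 and Lemma 5.4]{CL}. Trees of fibers are a familiar tool (see \cite{Rinot}), and the passage from a branch to a homogeneous set is the usual ramification argument, as in \cite{ET}. What we add is Theorem \ref{theorem:Trees}(i) in this generality, together with the resulting one-step proof that (2) implies (1). For the implication from (1) to (3), we keep the closure and reflection ideas of \cite[Proposition 2.2 and Lemma 4.1]{CL} and merge them into one construction. This removes the normal filters and the two notions of filter layeredness used there. No result of \cite{CL} is assumed in the proof.

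Section \ref{section:Prelims} fixes terminology and states the two textbook facts that we quote. Section \ref{section:Layering} shows that (1) implies (3). In Section \ref{section:Characterization}, we prove Theorem \ref{theorem:Trees} and deduce Theorem \ref{theorem:Main}. Section \ref{section:Remarks} contains two remarks on related results.

\section{Preliminaries}\label{section:Prelims}

The word \emph{antichain} always means a set of pairwise incompatible conditions. A subset $\QQQ$ of a partial order $\PPP$, with the induced ordering, is a \emph{regular suborder} if any two elements of $\QQQ$ that are compatible in $\PPP$ are compatible in $\QQQ$, and every maximal antichain of $\QQQ$ is a maximal antichain of $\PPP$.

We write $\PP_\kappa(X)$ for the set of subsets of $X$ of size less than $\kappa$. As in \cite{CL}, clubs are taken in the sense of Jech: a subset of $\PP_\kappa(X)$ is \emph{club} if it is $\subseteq$-cofinal and closed under unions of non-empty $\subseteq$-increasing sequences of length less than $\kappa$.

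\begin{fact}[$\Delta$-system lemma, see {\cite[Theorem II.1.6]{Kunen}}]\label{fact:Delta}
Every family of $\kappa$ many finite sets has a subfamily of size $\kappa$ in which all pairs of distinct members have the same intersection.
\end{fact}

The second fact is needed only in Section \ref{section:Layering}. Its main assertion is due to Hanf and Scott, and it also underlies the corresponding part of \cite{CL}.

\begin{fact}[see {\cite[Lemma 9.9 and Theorem 17.18]{Jech}}]\label{fact:Reflection}
If $\kappa$ is weakly compact, then $\kappa$ is strongly inaccessible and $\Pi^1_1$-indescribable. That is, for all $F,I\subseteq\VV_\kappa$, each $\Pi^1_1$-sentence true in $\langle\VV_\kappa,\in,F,I\rangle$ is true in $\langle\VV_\delta,\in,F\cap\VV_\delta,I\cap\VV_\delta\rangle$ for some $0<\delta<\kappa$.
\end{fact}

\section{Layering at weakly compact cardinals}\label{section:Layering}

\begin{lemma}\label{lemma:Layering}
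If $\kappa$ is weakly compact and $\PPP$ has the $\kappa$-chain condition, then $\PPP$ is $\kappa$-stationarily layered.
\end{lemma}

\begin{proof}
Let $C$ be a club in $\PP_\kappa(\PPP)$. Choose a continuous $\subseteq$-increasing sequence $\seq{\QQQ_\alpha}{\alpha<\kappa}$ of elements of $C$ such that, for all $\alpha<\kappa$:
\begin{enumerate}[(a)]
 \item Any two elements of $\QQQ_\alpha$ that are compatible in $\PPP$ have a common extension in $\QQQ_{\alpha+1}$.
 \item Every antichain of $\PPP$ contained in $\QQQ_\alpha$ extends to a maximal antichain of $\PPP$ contained in $\QQQ_{\alpha+1}$.
\end{enumerate}
This is possible because $\QQQ_\alpha$ has fewer than $\kappa$ subsets and all antichains of $\PPP$ have size less than $\kappa$.

After renaming conditions, we may assume that $\QQQ=\bigcup_{\alpha<\kappa}\QQQ_\alpha$ is a subset of $\kappa$. Let $F\subseteq\VV_\kappa$ be the function $\alpha\mapsto\QQQ_\alpha$, and let $I$ be the incompatibility relation of $\PPP$ restricted to $\QQQ$. By the chain condition and the regularity of $\kappa$, the following $\Pi^1_1$-sentence holds in $\langle\VV_\kappa,\in,F,I\rangle$:
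\begin{quote}
There is no largest ordinal, $F(\alpha)$ is defined for each ordinal $\alpha$, and every class of pairwise $I$-related elements of $\bigcup_\alpha F(\alpha)$ is contained in some $F(\alpha)$.
\end{quote}
Reflect it to some $0<\delta<\kappa$ by Fact \ref{fact:Reflection}. Then $\delta$ is a limit ordinal and $F\cap\VV_\delta=F\restriction\delta$. Hence $\QQQ_\delta\subseteq\VV_\delta$, and every antichain of $\PPP$ contained in $\QQQ_\delta$ is contained in $\QQQ_\alpha$ for some $\alpha<\delta$.

By (a), compatibility in $\QQQ_\delta$ agrees with compatibility in $\PPP$. If $A$ is a maximal antichain of $\QQQ_\delta$, then $A\subseteq\QQQ_\alpha$ for some $\alpha<\delta$, and (b) gives a maximal antichain $A'$ of $\PPP$ with $A\subseteq A'\subseteq\QQQ_\delta$. The maximality of $A$ in $\QQQ_\delta$ yields $A=A'$. Thus $\QQQ_\delta\in C$ is a regular suborder of $\PPP$.
\end{proof}

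\section{The characterization of weak compactness}\label{section:Characterization}

Note that two conditions in $\AAA(\TTT)$ are incompatible exactly when a node of one is a proper initial segment of a node of the other.

\begin{proof}[Proof of Part (i) of Theorem \ref{theorem:Trees}]
Call a binary tree $\SSS\subseteq\TTT$ \emph{full} if it contains all immediate successors in $\TTT$ of its nodes, and set
\[
 C ~=~ \Set{\AAA(\SSS)}{\SSS\subseteq\TTT \text{ is full and } \vert\SSS\vert<\kappa}.
\]
Since $\kappa$ is regular and uncountable, any set of fewer than $\kappa$ nodes lies in a full tree of size less than $\kappa$: close it under initial segments, and then $\omega$ times under immediate successors. Increasing unions of full trees are full, and conditions are finite. Therefore $C$ is a club in $\PP_\kappa(\AAA(\TTT))$. We show that none of its elements is a regular suborder.

Fix a full tree $\SSS$ of size less than $\kappa$, and let $t\in\TTT\setminus\SSS$ have minimal length $\delta$. Then $t\restriction\gamma\in\SSS$ for all $\gamma<\delta$, and fullness implies that $\delta$ is a non-zero limit ordinal. Let $D$ be the set of conditions in $\AAA(\SSS)$ that are incompatible with $\{t\}$ in $\AAA(\TTT)$.

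We claim that $D$ is dense in $\AAA(\SSS)$. If $q\in\AAA(\SSS)\setminus D$, then each node of $q$ is incomparable with $t$, so it disagrees with $t$ at some coordinate below $\delta$. Pick one such coordinate for each node, and choose $\gamma<\delta$ above these finitely many coordinates. Then $q\cup\{t\restriction\gamma\}$ is an extension of $q$ in $D$.

It follows that $D$ contains a maximal antichain of $\AAA(\SSS)$. The condition $\{t\}$ shows that this antichain is not maximal in $\AAA(\TTT)$.
\end{proof}

\begin{proof}[Proof of Part (ii) of Theorem \ref{theorem:Trees}]
Let $\seq{p_\alpha}{\alpha<\kappa}$ enumerate an antichain of $\AAA(\TTT)$ without repetitions. A node that belongs to two conditions cannot witness their incompatibility. Hence, after applying Fact \ref{fact:Delta}, removing the common intersection and thinning out, we may assume that the $p_\alpha$ are pairwise disjoint and have the same size $n$. Write $p_\alpha=\Set{t^\alpha_i}{i<n}$.

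Fix an ultrafilter $\calU$ on $\kappa$ that contains the complements of all bounded sets. For $i<n$, define
\[
 B_i ~=~ \Set{s\in\TTT}{\Set{\beta<\kappa}{s\subseteq t^\beta_i}\in\calU}.
\]
Any two elements of $B_i$ are initial segments of a common node, so $B_i$ is a chain.

Fix $\alpha<\kappa$. The nodes of $p_\alpha$ have fewer than $\kappa$ initial segments altogether. By disjointness, the set of all $\beta$ such that $p_\beta$ contains none of these initial segments belongs to $\calU$. For each such $\beta$, the incompatibility of $p_\alpha$ and $p_\beta$ gives $s\in p_\alpha$ and $i<n$ with $s\subseteq t^\beta_i$. There are only finitely many pairs $\langle s,i\rangle$, so one of them works for a set of $\beta$ in $\calU$. This means that $p_\alpha$ meets some $B_i$.

As the $p_\alpha$ are pairwise disjoint, one of the chains $B_i$ has size $\kappa$. Its union is a cofinal branch through $\TTT$.
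\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
Lemma \ref{lemma:Layering} shows that (1) implies (3), and (3) trivially implies (2). Assume (2), and let $\map{c}{[\kappa]^2}{2}$ be a colouring. Consider its tree of fibers
\[
 \TTT ~=~ \Set{\seq{c(\xi,\beta)}{\xi<\gamma}}{\gamma\leq\beta<\kappa}.
\]
This binary tree is indexed by $\kappa$ many pairs and has nodes of every length below $\kappa$. Hence both $\TTT$ and $\AAA(\TTT)$ have cardinality $\kappa$. By (2) and Theorem \ref{theorem:Trees}(i), the partial order $\AAA(\TTT)$ fails the $\kappa$-chain condition. By Theorem \ref{theorem:Trees}(ii), there is a cofinal branch $\map{f}{\kappa}{2}$ through $\TTT$.

Thus, for each $\gamma<\kappa$, there is $\gamma\leq\beta<\kappa$ with $c(\xi,\beta)=f(\xi)$ for all $\xi<\gamma$. Since $\kappa$ is regular, we can use this recursively to choose a strictly increasing sequence $\seq{\beta_\eta}{\eta<\kappa}$ in $\kappa$ such that $c(\beta_\zeta,\beta_\eta)=f(\beta_\zeta)$ whenever $\zeta<\eta<\kappa$. The function $f$ is constant on $\kappa$ many of the $\beta_\eta$, and these form a homogeneous set for $c$.
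\end{proof}

\section{Concluding remarks}\label{section:Remarks}

We close with two observations that relate $\AAA(\TTT)$ to other results of \cite{CL}. Neither was used above.

\begin{remark}
Theorem \ref{theorem:Trees}(i) also gives one direction of the characterization of inaccessibility in \cite[Theorem 1.10]{CL}. Suppose that $\kappa$ is not strongly inaccessible, and let $\lambda<\kappa$ be least with $2^\lambda\geq\kappa$. Then ${}^{{<}\lambda}2$ has size less than $\kappa$. Take $X\subseteq{}^\lambda 2$ of size $\kappa$ and set $\TTT={}^{{<}\lambda}2\cup X$. Two conditions in $\AAA(\TTT)$ with the same intersection with ${}^{{<}\lambda}2$ are compatible, because distinct elements of $X$ are incomparable. So $\AAA(\TTT)$ has size $\kappa$, is a union of fewer than $\kappa$ sets of pairwise compatible conditions, and is not $\kappa$-stationarily layered.
\end{remark}

\begin{remark}
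The chain condition in Theorem \ref{theorem:Trees}(ii) cannot in general be replaced by the $\kappa$-Knaster property. Otherwise, the above proof would derive weak compactness from the assumption that all $\kappa$-Knaster partial orders are $\kappa$-stationarily layered. By \cite[Theorem 1.13]{CL}, it is consistent, relative to a weakly compact cardinal, that this assumption holds at a cardinal that is not weakly compact.
\end{remark}

\end{document}
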